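\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\E}{E}

\title{Thorup-Zwick Hopsets Need Only One Jump per Color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\beta,\epsilon)$-\emph{hopset} is a set of shortcut edges that gives every pair of vertices a $(1+\epsilon)$-approximate shortest path with at most $\beta$ edges. Huang and Pettie proved that the Thorup-Zwick construction yields a hopset of size $O(n^{1+\frac{1}{2^{k+1}-1}})$ with $\beta=2((4+o(1))k/\epsilon)^k$, for all $\epsilon$ at once. We give a short proof of their theorem that uses no induction. We color a shortest path so that any two vertices of one color are joined by a cheap shortcut, and then always jump to the last vertex of the current color. A separate argument shows that the same hopset has hopbound $O(1/\epsilon)^k$. In particular, for constant $\epsilon$ there are linear-size hopsets with polylogarithmic hopbound.
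\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is an undirected graph with $n$ vertices and nonnegative edge lengths, and $\dist$ is its distance function. For an edge set $F$, we write $\dist_F^{(h)}(u,v)$ for the least length of a $u$--$v$ path in $F$ with at most $h$ edges (\emph{hops}). Let $H$ be a set of new edges, each $(u,v)\in H$ having length $\dist(u,v)$. Such edges change no distance. We call $H$ a \emph{$(\beta,\epsilon)$-hopset} if
\[
\dist_{G\cup H}^{(\beta)}(a,b)\le(1+\epsilon)\dist(a,b)\qquad\text{for all } a,b\in V.
\]

\paragraph{Background.}
Hopsets were introduced by Cohen~\cite{Coh00}, and the first sparse ones with $\beta$ independent of $n$ are due to Elkin and Neiman~\cite{EN16}. Huang and Pettie~\cite{HP19} and, independently, Elkin and Neiman~\cite{EN17} then found that the emulator of Thorup and Zwick~\cite{TZ06} is already such a hopset. Their bounds are the ones quoted in recent work~\cite{AFG26}; see Table~\ref{table:bounds}. The exponent of $1/\epsilon$ is the right one: Abboud, Bodwin, and Pettie~\cite{ABP18} showed that size $n^{1+\frac{1}{2^k-1}-\delta}$, for any $\delta>0$, forces $\beta=\Omega_k(\epsilon^{-k})$.

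\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Source} & \textbf{Size} & \textbf{Hopbound}\\\hline
Cohen~\cite{Coh00} & $O(n^{1+1/\kappa}\log n)$ & $(\epsilon^{-1}\log n)^{O(k)}$\\\hline
Elkin and Neiman~\cite{EN16} & $O(kn^{1+1/\kappa}\log n)$ & $O(k/\epsilon)^k$\\\hline
Huang and Pettie~\cite{HP19} & $O(n^{1+1/\kappa})$ & $2((4+o(1))k/\epsilon)^k$\\\hline\hline
Theorem~\ref{thm:main} & $8n^{1+1/\kappa}$ & $2(4k/\epsilon+6)^k$\\\hline
Theorem~\ref{thm:large-k} & $8n^{1+1/\kappa}$ & $60(60/\epsilon)^k$\\\hline
\end{tabular}
\caption{Hopsets with stretch $1+\epsilon$, where $\kappa=2^{k+1}-1$.}\label{table:bounds}
\end{table}

\paragraph{Earlier Analyses.}
The proofs in~\cite{HP19,EN17} and in the survey~\cite{EN20} follow~\cite{TZ06} and proceed by induction on the levels of a vertex hierarchy. The hypothesis is a disjunction: either a segment of a shortest path has a good substitute, or its endpoint has a short route to the next level. The inductive step cuts a segment into subsegments, sets long edges aside, and locates the first and last subsegments that have no substitute. It then bounds length and hops in each of three cases.

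Our proof borrows several ingredients. Shortcutting between the first and last clustered vertices of a segment goes back to Elkin and Peleg~\cite{EP04}, and skipping to the last vertex of a cluster is familiar from additive spanners~\cite{BKMP10}. What we call the rank of a vertex is a variant of the \emph{$i$-clustered} vertices of Dory and Parter~\cite{DP20}, who use them in an inductive analysis, and of the \emph{score} of Neiman and Shabat~\cite{NS22}. The latter paper is the closest to ours. It also walks along the path in jumps, but it bounds each jump against the distance jumped, and its Jumping Lemma gives stretch larger than $3$. We charge each jump to a color instead, so that a jump need not make any progress in distance.

\paragraph{New Results.}
Our main contribution is a simpler proof of the following theorem.

\begin{theorem}[cf.~{\cite[Theorem 1]{HP19}}]\label{thm:main}
For every weighted graph $G$ and integer $k\ge1$, there is a set $H$ of at most $8n^{1+\frac{1}{2^{k+1}-1}}$ edges that is a $(\beta,\epsilon)$-hopset for every $\epsilon>0$, with $\beta=2(4k/\epsilon+6)^k$.
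\end{theorem}

Since $4k/\epsilon+6=(4+6\epsilon/k)k/\epsilon$, this is the hopbound $2((4+o(1))k/\epsilon)^k$ of~\cite{HP19}, with the same leading constants. The whole proof is in Section~\ref{sec:main}. It has no inductive hypothesis and no special treatment of long edges, and the hopbound and stretch are each a single sum over the colors. We do not revisit the corollaries of~\cite{HP19} on emulators and spanners.

Section~\ref{sec:large-k}, which is not needed for Theorem~\ref{thm:main}, removes the factor $k^k$ at the price of a larger constant.

\begin{theorem}\label{thm:large-k}
The same set $H$ is a $(\beta,\epsilon)$-hopset for every $\epsilon\in(0,1]$, with $\beta=60(60/\epsilon)^k$.
\end{theorem}

\begin{remark}
For constant $\epsilon$, this hopbound is polynomial in $\kappa=2^{k+1}-1$, where the earlier bound is $\kappa^{O(\log\log\kappa)}$. We know of no previous result of this form. Elkin and Neiman~\cite{EN20} pose the corresponding question for near-additive spanners.
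\end{remark}

\section{The Hopset Construction}\label{sec:main}

We may assume that $G$ is connected, since components can be treated separately. The construction is that of Thorup and Zwick~\cite{TZ06}, with sampling probabilities as in~\cite{NS22}.

Put $t=n^{\frac{1}{2^{k+1}-1}}$ and $V_0=V$. For $i=0,\ldots,k$, form $V_{i+1}$ by keeping each vertex of $V_i$ independently with probability $1/(2t^{2^i})$. For each $i\le k$, every $u\in V_i$ scans $V_i$ in order of distance from $u$, starting with itself and breaking other ties in a fixed order. It stops once it has scanned a vertex of $V_{i+1}$, or when $V_i$ is exhausted. The set $H$ joins $u$ to every other vertex that it scans.

The scan from $u$ either reaches a given $v\in V_i$, or stops at a vertex of $V_{i+1}$ that is no farther away. Hence, for all $i\le k$ and $u,v\in V_i$,
\begin{equation}\label{eq:scan}
\dist_H^{(1)}(u,v)=\dist(u,v)\qquad\text{or}\qquad \dist_H^{(1)}(u,V_{i+1})\le\dist(u,v).
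\end{equation}

\subsection{Size Analysis}

We have $\E|V_i|=n2^{-i}t^{1-2^i}$. Given $V_i$, the length of a scan is at most a geometric random variable with mean $2t^{2^i}$. Therefore
\[
\E|H|\le\sum_{i=0}^k 2^{1-i}nt<4nt
\qquad\text{and}\qquad
\E|V_{k+1}|=2^{-(k+1)}\le\tfrac14 .
\]
By Markov's inequality, with probability at least $1/4$ both $|H|\le 8nt$ and $V_{k+1}=\emptyset$. Fix such an outcome. From now on we use only~\eqref{eq:scan} and $V_{k+1}=\emptyset$, so the analysis applies equally to the edge set of~\cite{HP19}.

\subsection{Stretch and Hopbound Analysis}

The idea is that a vertex close to $V_i$ but far from $V_{i+1}$ has a shortcut to every nearby vertex that is also close to $V_i$. The color of a vertex will record this index $i$, together with its rough position on the path.

Let $P$ be a shortest path from $a$ to $b$, and let $d$ be its length. For an integer $r\ge4$, define lengths and radii
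\[
\ell_i=\frac{d}{r^{k-i}},\qquad \rho_i=\frac{\ell_i}{r-3},\qquad\text{so that}\qquad \rho_{i+1}=r\rho_i=\ell_i+3\rho_i .
\]
The \emph{rank} of a vertex $x$ is the largest $i\in\{0,\ldots,k+1\}$ such that $\dist_H^{(i)}(x,V_i)\le\rho_i$. The value $0$ always qualifies and $k+1$ never does. For each $i\le k$, cut $[0,d]$ into $r^{k-i}$ intervals of length $\ell_i$. A vertex $x\in P$ of rank $i$ gets the \emph{color} $(i,j)$, where the $j$th of these intervals contains $\dist(a,x)$, with ties broken arbitrarily. There are thus $r^{k-i}$ colors of rank $i$.

\begin{lemma}\label{lem:jump}
If $x,y\in P$ have the same color, of rank $i$, then $\dist_H^{(2i+1)}(x,y)\le\dist(x,y)+4\rho_i$. If $i=0$, the term $4\rho_i$ can be omitted.
\end{lemma}

\begin{proof}
Follow paths in $H$, each with at most $i$ hops and length at most $\rho_i$, from $x$ to some $u\in V_i$ and from $y$ to some $v\in V_i$. Then
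\[
\dist(u,v)\le\dist(x,y)+2\rho_i\le\ell_i+2\rho_i .
\]
The second alternative of~\eqref{eq:scan} would take $x$ to $V_{i+1}$ in at most $i+1$ hops and length at most $\ell_i+3\rho_i=\rho_{i+1}$, contrary to the maximality of its rank. So the first alternative holds, and the route $x\leadsto u\to v\leadsto y$ has at most $2i+1$ hops and length at most $\dist(x,y)+4\rho_i$. If $i=0$, then $u=x$ and $v=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start at $a$ and repeat the following step. From the current vertex, use Lemma~\ref{lem:jump} to jump to the last vertex of $P$ that has the same color (possibly the current vertex itself). Stop if this is $b$, and otherwise cross the next edge of $P$.

Each color is used in at most one step. A step of rank $i$ takes at most $2i+2$ hops. It is longer than the part of $P$ that it replaces by at most $4\rho_i$, and not at all if $i=0$. Summing over the colors, we reach $b$ with
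\begin{align*}
\text{length}&\le d+\sum_{i=1}^k 4\rho_i\,r^{k-i}=\Bigl(1+\frac{4k}{r-3}\Bigr)d,\\
\text{hops}&\le\sum_{i=0}^k(2i+2)\,r^{k-i}\le2\sum_{i=0}^k\binom ki 2^i r^{k-i}=2(r+2)^k .
\end{align*}
Take $r=\lceil 4k/\epsilon\rceil+3$.
\end{proof}

\section{Removing the Factor $k^k$}\label{sec:large-k}

The factor $k^k$ arises above because the radii are fixed in advance, and each rank receives a $1/k$ share of the permitted error. Here we let each vertex use its true distances to the levels, and we average the logarithms of their ratios. The tools are standard: a Lagrangian toll on hops, the greedy selection of Vitali's covering lemma, and a bound on the $s$th largest term of a sequence, as in the analysis of the nearest-neighbor tour~\cite{RSL77}.

Let $P$ be a shortest $a$--$b$ path of length $d$, and let $\epsilon\in(0,1]$. If $d=0$, Theorem~\ref{thm:main} with $4k$ in place of $\epsilon$ gives a path of length $0$ with at most $2\cdot7^k$ hops. Otherwise, rescale all lengths so that $d=(60/\epsilon)^{k+1}$. Then $\epsilon d=60(60/\epsilon)^k=\beta$.

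Let $D$ be the shortest-path metric of $G\cup H$ when each edge costs its length plus $1$, and put $\Delta(x)=D(a,x)-\dist(a,x)$. For a cheapest $a$--$b$ path, $\Delta(b)$ is the number of hops plus the excess of the length over $d$. Both terms are nonnegative, so it suffices to prove that $\Delta(b)<m$, where $m=\lfloor\epsilon d\rfloor$.

Suppose that $\Delta(b)\ge m$. For $j=1,\ldots,m$, let $x_j$ be the first vertex of $P$ with $\Delta(x_j)\ge j$. Since $\Delta(a)=0$ and $\Delta$ grows by at most $1$ along each edge of $P$, we have $j\le\Delta(x_j)<j+1$. The triangle inequality for $D$ now gives, for $j<l$,
\begin{equation}\label{eq:hard}
D(x_j,x_l)-\dist(x_j,x_l)\ge\Delta(x_l)-\Delta(x_j)>l-j-1 .
\end{equation}
Define $\lambda_i(j)=\min\{d,\,1+D(x_j,V_i)\}$. In particular, $\lambda_0(j)=1$ and $\lambda_{k+1}(j)=d$.

\begin{lemma}\label{lem:tail}
For every $i\le k$ and real $R>3$, the set $S=\{j:\lambda_{i+1}(j)\ge R\lambda_i(j)\}$ has size at most $16d/(R-3)$.
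\end{lemma}

\begin{proof}
Every $j\in S$ has $\lambda_i(j)\le d/R<d$, and hence $D(x_j,V_i)=\lambda_i(j)-1$. Consider distinct $j,l\in S$ with $\lambda_i(l)\le\lambda_i(j)=\lambda$. We claim that
\begin{equation}\label{eq:apart}
|j-l|<4\lambda-2\qquad\text{or}\qquad\dist(x_j,x_l)\ge(R-3)\lambda .
\end{equation}
Let $u$ and $v$ be vertices of $V_i$ nearest under $D$ to $x_j$ and $x_l$, respectively. Then $\dist(u,v)\le\dist(x_j,x_l)+2(\lambda-1)$. If the first alternative of~\eqref{eq:scan} holds, then
\[
D(x_j,x_l)\le2(\lambda-1)+\dist(u,v)+1\le\dist(x_j,x_l)+4\lambda-3,
\]
and~\eqref{eq:hard} gives $|j-l|<4\lambda-2$. If the second holds, then
\[
R\lambda\le\lambda_{i+1}(j)\le1+(\lambda-1)+\dist(u,v)+1\le\dist(x_j,x_l)+3\lambda .
\]
This proves~\eqref{eq:apart}.

Now repeatedly pick a remaining $j\in S$ with the largest $\lambda_i(j)$, and discard every $l$ with $|j-l|<4\lambda_i(j)-2$. This discards at most $8\lambda_i(j)$ indices, including $j$. By~\eqref{eq:apart}, a picked vertex $x_j$ is at distance at least $(R-3)\lambda_i(j)$ from every other picked vertex, and in particular from the next one along $P$. The last one along $P$ has $\lambda_i(j)\le d/R$. So the picked values $\lambda_i(j)$ sum to at most $2d/(R-3)$, and $|S|\le16d/(R-3)$.
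\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large-k}]
Fix $i$. By Lemma~\ref{lem:tail}, the $s$th largest of the $m$ ratios $\lambda_{i+1}(j)/\lambda_i(j)$ is at most $3+16d/s$. This is at most $19d/s$, because $s\le m\le d$. Since $m!\ge(m/e)^m$ and $19e<52$, the product of these ratios is at most $(19d)^m/m!\le(52d/m)^m$. Multiplying over $i$ and telescoping,
\[
d^m=\prod_{i=0}^k\prod_{j=1}^m\frac{\lambda_{i+1}(j)}{\lambda_i(j)}\le\Bigl(\frac{52d}{m}\Bigr)^{m(k+1)} .
\]
Thus $60/\epsilon=d^{1/(k+1)}\le52d/m$, that is, $m\le\frac{52}{60}\epsilon d$. This contradicts $m=\lfloor\epsilon d\rfloor$, since $\epsilon d\ge3600$.
\end{proof}

With base-$2$ logarithms and $n\ge4$, the choice $k=\lceil\log\log n\rceil$ gives $t\le2$.

\begin{corollary}
Every weighted graph has a set of at most $16n$ edges that is a $(\beta,\epsilon)$-hopset for every $\epsilon\in(0,1]$, with $\beta=(\log n)^{O(\log(2/\epsilon))}$.
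\end{corollary}

\section{Conclusion}

The Huang-Pettie theorem follows from one property of the Thorup-Zwick edges, namely~\eqref{eq:scan}, and a walk that uses each color once. The same property yields hopbound $O(1/\epsilon)^k$.

Two questions remain. Theorem~\ref{thm:large-k} improves on Theorem~\ref{thm:main} only when $k$ exceeds a constant, and we do not know the best base of the exponential in $k$. We also leave open whether the averaging of Section~\ref{sec:large-k} extends to near-additive spanners, where each shortcut must be paid for with a path in $G$.

\end{document}
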